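\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\dd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ct}{\widetilde{\chi}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\begin{document}
\title[Jacobian modules and real Milnor fibers]{Signatures of Jacobian modules and real Milnor fibers of functions with one-dimensional critical locus}
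\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
If the complex critical locus of a real analytic function germ is a curve, the torsion part of its Jacobian ring carries a nondegenerate symmetric bilinear form. Van Straten and Warmt conjectured a formula for its signature in terms of the Euler characteristics of the two real Milnor fibers when the transversal type is $A_1$, and left open for which other types it holds. We prove the conjecture in any number of variables and settle the second problem: the formula holds whenever the transversal singularities along the real branches are simple, and it fails for a suitable $\mu$-constant deformation of every non-simple singularity. Both assertions follow from a formula valid for all transversal types, with a correction term given by signatures on the transversal Milnor algebras. We also obtain a signature formula and a Petrovsky-Oleinik type inequality for real projective hypersurfaces with arbitrary isolated singularities.
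\end{abstract}
\maketitle

\centerline{\bf Introduction}
\par\bigskip\noindent
Let $R:=\R\{x_1,\dots,x_n\}$ with $n\ges2$, and let $\mm$ be its maximal ideal. For $f\in\mm^2$, put $f_i:=\dd f/\dd x_i$ and $(\dd f):=(f_1,\dots,f_n)$. Let $\Si\subset(\C^n,0)$ be the critical locus of the complexification of $f$. Our standing hypothesis is
$$\dim\Si\les1.\leqno({\rm A})$$
The {\it Jacobian module}
$$M_f:=H^0_{\mm}\bigl(R/(\dd f)\bigr)$$
has finite dimension over $\R$. The self-duality of the Koszul complex of $f_1,\dots,f_n$ provides it with a nondegenerate symmetric bilinear form $B_f$, see \cite{StWa}, and also \cite[Theorem 1]{DiSa}, \cite{Se} for the graded duality. (The construction is recalled in 1.1 below.) We write $\sigma(f)$ for the signature of $B_f$.

On the topological side we have the two real Milnor fibers
$$F_{\pm}:=\{x\in\R^n\mid|x|\les\ep,\ f(x)=\pm\eta\}\qquad(0<\eta\ll\ep\ll1).$$
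With $\ct:=\chi-1$, set
$$e(f):=(-1)^{n-1}\ct(F_+)-\ct(F_-).$$
If $\Si=\{0\}$, then $B_f$ is the residue pairing of the Milnor algebra, and the theorems of Eisenbud, Levine and Khimshiashvili (\cite{EiLe}, \cite{Kh}, see also \cite{Ar}) give
$$2\sigma(f)=e(f).\leqno(1)$$
Van Straten and Warmt proposed the following extension.

\hd{Conjecture} (\cite[Remark 6.8]{StWa}){\bf.} The equality (1) holds if $\Si$ is a curve along which $f$ has transversal type $A_1$.

\medskip
They proved it when $f$ has a morsification, and when $n=3$, see \cite[Theorems 6.7 and 6.9]{StWa}. A morsification includes a smoothing of the curve $\Si$, which need not exist. They also observed that (1) holds for many other transversal types but not for all, and left the limits of its validity undetermined, see the introduction of \cite{StWa}. To our knowledge both problems have remained open.

To state our results, write $x':=(x_1,\dots,x_{n-1})$ and $z:=x_n$. We call the coordinates {\it admissible} if the complexification of $f|_{z=0}$ has an isolated critical point. By (A) and Bertini's theorem, this holds after a general real linear change of coordinates. We fix admissible coordinates. The connected components of the germ $(\Si\cap\R^n)\setminus\{0\}$ are the {\it half-branches} of $\Si$. For a point $q$ of a half-branch $c$, close to the origin, the {\it transversal singularity} $h_q$ is the germ at $q$ of the restriction of $f$ to the hyperplane $\{z=z(q)\}$. It is called {\it simple} if its complexification is of type $A$, $D$ or $E$.

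\hd{Theorem 1.} {\it If the transversal singularities along all the half-branches of $\Si$ are simple, then $(1)$ holds. In particular, the conjecture of van Straten and Warmt is true for every $n$.}

\medskip
Nothing is assumed here about the non-real branches of $\Si$. Since $B_f$ is nondegenerate, we get $|e(f)|\les2\dim M_f$ and $e(f)\equiv2\dim M_f$ mod $4$ under the same hypothesis. The next theorem shows that no further $\mu$-constant class can be added to the simple ones.

\hd{Theorem 2.} {\it Let $h\in\R\{x'\}$, $h(0)=0$, be a germ whose complexification has an isolated critical point which is not simple. Then there is a real analytic $\mu$-constant deformation $f(x',z)$ of $h$, with $\Si$ the $z$-axis, such that $\sigma(f)=1$ and $e(f)=0$.}

\medskip
The difference of the two sides of (1) can be computed in all cases. For $q\in c$ as above, let $A_q$ be the real Milnor algebra of $h_q$, and $\Res_q:A_q\to\R$ the Grothendieck residue. Define $\delta_c$ and $\kappa_c$ to be the signatures of the symmetric forms
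$$(a,b)\mapsto\Res_q(ab)\quad\text{and}\quad(a,b)\mapsto\Res_q(zf_n\,ab)$$
on $A_q$, respectively. The second form is degenerate. Both signatures are independent of $q$ near the origin, see 1.4. The integer $\delta_c$ is the local degree of the gradient of $h_q$. The class of $zf_n$ in $A_q$ is the Kodaira-Spencer class of the family of transversal singularities, taken in the direction away from the origin. Let $\delta(f)$ and $\kappa(f)$ be the sums of the $\delta_c$ and of the $\kappa_c$ over the half-branches of $\Si$.

\hd{Theorem 3.} {\it For every $f$ satisfying {\rm(A)} we have
$$2\sigma(f)=e(f)+\kappa(f).\leqno(2)$$
More precisely,}
$$\aligned-2\,\ct(F_-)&=2\sigma(f)-\kappa(f)+\delta(f),\\
(-1)^{n-1}\,2\,\ct(F_+)&=2\sigma(f)-\kappa(f)-\delta(f).\endaligned\leqno(3)$$

Thus (1) is equivalent to $\kappa(f)=0$. The correction term can also be removed by modifying the module. A signature $\sigma(g_1,\dots,g_n)$ is defined for any $n$ elements of $\mm$ whose complex zero set has dimension at most 1, and we have the following.

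\hd{Corollary 1.} {\it For every $f$ satisfying {\rm(A)} and every odd integer $m\ges n-1$,}
$$2\sigma(f_1,\dots,f_{n-1},f_n^{\,m})=e(f).$$

The exponent depends only on $n$. In Szafraniec's reduction to isolated critical points \cite{Sz}, which applies to any analytic germ, one adds a power of $|x|^2$ whose exponent depends on $f$.

For a real germ $h$ with finite Milnor number $\mu(h)$, let $\rho(h)$ be the signature of the form $\Res(hab)$ on its Milnor algebra. This form has rank $\mu(h)-\tau(h)$, where $\tau(h)$ is the Tjurina number. Signatures of this kind occur in the index formulas of \cite{GoMa}, \cite{GGM}.

\hd{Corollary 2.} {\it Assume $f$ is weighted homogeneous with positive weights. Then $\kappa_c=\rho(h_q)$ for $q\in c$. Hence $(1)$ holds if the real transversal singularities are weighted homogeneous as well.}

\medskip
Let now $f\in\R[x_1,\dots,x_n]$ be homogeneous of degree $d\ges2$, with $nd$ even. Condition (A) says that $Z:=\{f=0\}\subset\PP_{\C}^{n-1}$ has at most isolated singularities. For $d$ even, let $V_{\pm}\subset\PP^{n-1}(\R)$ be the open sets where $\pm f>0$. Put
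$$e(Z):=\begin{cases}\chi(V_+)-\chi(V_-)&\text{if $n$ is odd,}\\1-\chi(Z(\R))&\text{if $n$ is even.}\end{cases}$$
Let $M_f^{\rm mid}$ be the part of $M_f$ of degree $n(d-2)/2$. For a real singular point $p$ of $Z$, let $h_p$ be the germ of $f|_{z=1}$ at $p$, in admissible linear coordinates.

\hd{Theorem 4.} {\it If $Z$ has at most isolated singularities and $nd$ is even, then
$$e(Z)=\sig\bigl(B_f|_{M_f^{\rm mid}}\bigr)-\sum_p\rho(h_p),\leqno(4)$$
where $p$ runs over the real singular points of $Z$. Consequently
$$|e(Z)|\les\dim M_f^{\rm mid}+\sum_p\bigl(\mu(h_p)-\tau(h_p)\bigr),\leqno(5)$$
and the two sides of $(5)$ have the same parity.}

\medskip
For smooth $Z$, (5) is the Petrovsky-Oleinik inequality in the form given by Arnold \cite{Ar}. For nodal plane curves, (4) is due to \cite{StWa}.

The proof of Theorem 3 uses no morsification. We identify $B_f$ with the discriminant form of a degenerate $\R\{z\}$-lattice, namely the ring of the possibly non-reduced curve $\{f_1=\dots=f_{n-1}=0\}$. Its signature then becomes a sum over the real half-branches of this curve. For reduced curves, signatures counting half-branches were constructed by Montaldi and van Straten \cite{MoSt}. The topological half of the argument, Proposition 2.3, is due to Dutertre \cite{Du} for a general linear form $z$. We prove it again because we allow any admissible coordinates. In another direction, Bachmann and Wickelgren \cite{BaWi} have related the pairing of \cite{StWa} to Witt-valued Euler classes of vector bundles.

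Section 1 computes the duality pairing by residues and determines its signature. Section 2 treats the real Milnor fibers and proves Theorem 3 and Corollary 1. Section 3 studies the correction term and proves Theorems 1 and 2. Section 4 contains the proofs of Corollary 2 and Theorem 4.

\sect{1. Koszul duality and relative residues}%
This section expresses the signature of the duality pairing as a sum over real half-branches.

\hd{1.1. The duality pairing.} Let $g_1,\dots,g_n\in\mm$ generate an ideal $J$ with $\dim R/J\les1$, and put $M:=H^0_{\mm}(R/J)$. Let $K$ be the Koszul complex of the $g_i$, placed in degrees $-n,\dots,0$. It has an augmentation and a projection onto its term of degree $-n$:
$$\alpha:K\to R/J,\qquad\pi:K\to R[n].$$
By the self-duality of $K$, the module $\Hom_{D(R)}(K,R[n])$ is free over $R/J$ with basis $\pi$. So there is a map
$$\Ext^n_R(R/J,R)\to R/J,\qquad\beta\mapsto b\quad\text{with}\quad\beta\circ\alpha=b\pi.$$
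The duality theorem says that it is an isomorphism onto $M$, see \cite[Section 4]{StWa} (or \cite[1.8]{DiSa} in the graded case). Local duality pairs $M$ with $\Ext^n_R(R/J,R)$ through the residue map $\Res:H^n_{\mm}(R)\to\R$ attached to $dx:=dx_1\wedge\dots\wedge dx_n$. This defines the form $B$ on $M$. If $\widetilde a\in H^0_{\mm}(K)$ is mapped by $\alpha$ to $a\in M$, the definition reads
$$B(a,b)=\Res\bigl(\beta(a)\bigr)=\Res\bigl(b\,\pi(\widetilde a)\bigr)\qquad(b\in M).\leqno(1.1.1)$$

Sign conventions for complexes affect $B$ by a sign depending only on $n$. We fix it by requiring that $B$ be the Grothendieck residue pairing when $\dim R/J=0$. The signature of $B$ is denoted by $\sigma(g_1,\dots,g_n)$, and $\sigma(f):=\sigma(f_1,\dots,f_n)$. A change of coordinates modifies $B_f$ by the square of the Jacobian determinant, one factor coming from $\pi$ and one from $dx$. So $\sigma(f)$ does not depend on the coordinates.

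\hd{1.2. Relative residues.} For the rest of this section, assume that $g_1,\dots,g_{n-1},z$ is a regular sequence. For $g_i=f_i$ this is admissibility. Set
$$\OO:=\R\{z\},\qquad A:=R/(g_1,\dots,g_{n-1}).$$
Then $A$ is a finite free $\OO$-module, and $M$ is the $z$-torsion submodule of $A/g_nA$.

Let $C$ be the complex curve defined by $g_1,\dots,g_{n-1}$. Choose a representative such that $z:C\to\Delta$ is finite and flat over a disk, the origin is the only point over $0$, and $C_{\rm red}$ is unramified over $\Delta\setminus\{0\}$. For $q\in C$, let $A_q$ be the local algebra at $q$ of the fiber through $q$. Let $\Res_q(a)$ be the Grothendieck residue at $q$ of $a\,dx'/g_1\cdots g_{n-1}$ on the hyperplane $\{z=z(q)\}$. When $q$ is real, we take $A_q$ with real coefficients. The sum
$$\Lambda(a)(t):=\sum_{z(q)=t}\Res_q(a)$$
is holomorphic in $t$, and defines an $\OO$-linear map $\Lambda:A\to\OO$.

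We use two standard properties of $\Lambda$, see \cite[Chapter 5]{GrHa}, \cite{ScSt}. First, the pairing $(a,b)\mapsto\Lambda(ab)$ is perfect over $\OO$, since it is perfect modulo $z$ by local duality. Second, residues can be computed by iteration:
$$\Res\begin{bmatrix}a\,dx\\g_1,\dots,g_{n-1},z^k\end{bmatrix}=\res\bigl(z^{-k}\Lambda(a)\bigr),\leqno(1.2.1)$$
where $\res$ denotes the coefficient of $z^{-1}$. We extend $\Lambda$ linearly to $A_z:=A[z^{-1}]$.

\hd{Proposition 1.3.} {\it Let $a,b\in A$ represent elements of $M$, and write $a=g_nu$ with $u\in A_z$. Then}
$$B(a,b)=\res\Lambda(bu).\leqno(1.3.1)$$

\pf The Koszul complex $K'$ of $g_1,\dots,g_{n-1}$ resolves $A$, and $K$ is the cone of $g_n$ on $K'$. Hence $K$ is quasi-isomorphic to the complex $g_n:A\to A$ in degrees $-1,0$. The local cohomology of an $A$-module $N$ is computed by $N\to N_z$. So, up to a universal sign, the pair $(a,u)$ is a cocycle defining a class $\widetilde a\in H^0_{\mm}(K)$. Its image in $M$ is $a$, and its image under $K\to K'[1]$ is the class of $u$ in $H^1_{\mm}(A)=A_z/A$.

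The map $\pi$ is the composite of $K\to K'[1]$ with the shift of the projection $\pi':K'\to R[n-1]$. Let $I:=(g_1,\dots,g_{n-1})$. On cohomology with support in $I$, the map $\pi'$ induces
$$A\to H^{n-1}_I(R),\qquad v\mapsto\pm\,v/g_1\cdots g_{n-1}.$$
Since $H^n_{\mm}(R)=H^1_{(z)}H^{n-1}_I(R)$, writing $u=v/z^k$ we get
$$\pi(\widetilde a)=\pm\,v/g_1\cdots g_{n-1}z^k.$$
Now (1.1.1) and (1.2.1) give (1.3.1) up to a sign depending only on $n$.

To find the sign, we may assume $\dim R/J=0$. As $z^ka=g_nv$ in $A$, the transformation law for residues yields
$$\Res\begin{bmatrix}ab\,dx\\g_1,\dots,g_n\end{bmatrix}=\Res\begin{bmatrix}z^kab\,dx\\g_1,\dots,g_{n-1},z^kg_n\end{bmatrix}=\Res\begin{bmatrix}bv\,dx\\g_1,\dots,g_{n-1},z^k\end{bmatrix}.$$
The sign is therefore $+1$.\qed

\hd{1.4. Signatures along half-branches.} For $g\in R$, consider the symmetric $\OO$-bilinear form $Q_g(a,b):=\Lambda(gab)$ on $A$. The ring $\OO$ is a discrete valuation ring containing $1/2$, and each of its units is a square up to sign. Hence $A$ has a $Q_g$-orthogonal basis $e_1,\dots,e_r$ with
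$$Q_g(e_i,e_i)=s_iz^{m_i},\qquad s_i\in\{1,-1,0\},\quad m_i\ges0.\leqno(1.4.1)$$

For small real $t\ne0$, the specialization $Q_g(t)$ is an orthogonal sum. Each real point $q$ of the fiber contributes the form $\Res_q(gab)$ on $A_q$. Each pair of conjugate points contributes twice the real part of a complex bilinear form. The latter has signature 0, because multiplication by $\sqrt{-1}$ changes its sign.

The real points of $C\setminus\{0\}$ form finitely many half-branches $c$, and $z$ maps each of them diffeomorphically onto an interval with end point 0. Along the sheets of $C_{\rm red}$ over $\Delta\setminus\{0\}$, the algebras $A_q$ form vector bundles by flatness, and the local forms vary continuously. Their ranks are lower semicontinuous, and the sum of these ranks is constant for small $t\ne0$ by (1.4.1). So each rank is locally constant. It follows that the signature of $\Res_q(gab)$ is independent of $q\in c$ near the origin. We denote it by $\sig_c(g)$. Then
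$$\sig Q_g(t)=\sum_{c\,:\,tz>0\text{ on }c}\sig_c(g).\leqno(1.4.2)$$

Put $\delta_c:=\sig_c(1)$. By \cite{EiLe}, \cite{Kh}, this is the local degree at $q\in c$ of the restriction of $(g_1,\dots,g_{n-1})$ to $\{z=z(q)\}$. An element of $A_q$ with positive value at $q$ is the square of a unit. Hence
$$\sig_c(ug)=\sgn(u|_c)\,\sig_c(g)\quad\text{if $u$ has no zero on $c$.}\leqno(1.4.3)$$

\hd{Proposition 1.5.} {\it With $c$ running over all the real half-branches of $C$, we have}
$$2\sigma(g_1,\dots,g_n)=\sum_c\sig_c(zg_n).$$

\pf Take a basis as in (1.4.1) for $g=g_n$, and let $e_1^*,\dots,e_r^*$ be the dual basis of $A$ for the perfect pairing $\Lambda(ab)$. Then $g_ne_i=s_iz^{m_i}e_i^*$, so that
$$M=\bigoplus_{s_i\ne0}(\OO/z^{m_i}\OO)\,e_i^*.$$
If $s_i\ne0$, we have $e_i^*=g_n\cdot s_iz^{-m_i}e_i$. By Proposition 1.3, the decomposition of $M$ is orthogonal for $B$, and
$$B(z^je_i^*,z^ke_i^*)=s_i\res\bigl(z^{j+k-m_i}\bigr)\qquad(0\les j,k<m_i).$$
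This antidiagonal matrix has signature $s_i$ for $m_i$ odd, and 0 for $m_i$ even. For small $t>0$ we thus obtain
$$2\sig B=2\sum_{m_i\ \rm odd}s_i=\sig Q_{g_n}(t)-\sig Q_{g_n}(-t).$$
It remains to apply (1.4.2), and (1.4.3) with $u=z$.\qed

\hd{Remark 1.6.} In the language of \cite[Chapter IV]{MiHu}, the Witt class of $B$ is the second residue of the nondegenerate part of $Q_{g_n}$ over the fraction field of $\OO$. The computation above also reproves that $B$ is symmetric and nondegenerate.

\sect{2. Euler characteristics of the real Milnor fibers}%
Here we count the same half-branches topologically, and deduce Theorem 3 and Corollary 1.

\hd{2.1. Polar and critical half-branches.} We apply Section 1 with $g_i=f_i$ in admissible coordinates. Then $\Si\subset C$. A real half-branch $c$ of $C$ is either contained in $\Si$, or else $f_n$ has no zero on it near the origin. In the first case $\delta_c$ is as in the introduction, and $\kappa_c=\sig_c(zf_n)$. The half-branches of the second kind are those of the polar curve, and we set
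$$P(f):=\sum_{c\not\subset\Si}\sgn(zf_n|_c)\,\delta_c.$$
Proposition 1.5 and (1.4.3) give
$$2\sigma(f)=P(f)+\kappa(f).\leqno(2.1.1)$$

Let $q\in c\subset\Si$. Near $q$, the complex curve $C_{\rm red}$ is a graph $x'=\gamma(z)$. It lies in $\Si$, and $f$ vanishes on it. Define
$$G(y,z):=f(y+\gamma(z),z),\quad\text{so that}\quad\dd_zG=f_n+\sum_{i<n}\gamma_i'f_i,\quad\dd_{y_i}G=f_i.\leqno(2.1.2)$$
The only critical point of $G(\cdot,z)$ near $y=0$ is $y=0$ itself. So $G$ is a $\mu$-constant family. The theorem of L\^e and Saito \cite{LeSa} asserts that such a family satisfies
$$|\dd_zG|=o\bigl(|\dd_yG|\bigr)\quad\text{as}\quad(y,z)\to(0,z(q))\ \text{in}\ \C^n.\leqno(2.1.3)$$

Let $S\subset\R^n$ be a sphere of small radius $\ep$ around the origin. Each half-branch $c$ of $C$ crosses it transversally at a single point $q_c$. By the degree of a nowhere vanishing map $V:S\to\R^n$ we mean that of $V/|V|$.

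\hd{Lemma 2.2.} {\it For all sufficiently small $\la>0$, the vector field $\nabla f+\la x$ has no zero on $S$, and its degree is $-\ct(F_-)$.}

\pf We have
$$\chi(F_-)=\chi\bigl(S\cap\{f<0\}\bigr),\leqno(2.2.1)$$
for instance by \cite[Lemma 2.5]{Du} and Alexander duality.

If $p\ne0$ is near the origin and $\nabla f(p)=\nu(p)\,p$ with $\nu(p)\in\R$, then $\sgn\nu(p)=\sgn f(p)$. By the curve selection lemma it suffices to check this along an analytic arc $p(s)$ of such points starting at 0. There it follows from $\frac{d}{ds}f(p(s))=\nu(p(s))\langle p(s),p'(s)\rangle$.

The function $f|_S$ has finitely many critical values. So its critical points with negative value form a compact set $T$, and $\nu<-\la$ on $T$ for small $\la$. The tangential part of $V:=\nabla f+\la x$ is the gradient of $f|_S$. Where this part vanishes, we have $V=(\nu+\la)x$. Hence $V$ has no zero, and it is an inward normal exactly on $T$. Morse's index formula \cite{Mo} for the ball now gives
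$$\deg V=1-\operatorname{ind}\bigl(\nabla(f|_S),T\bigr).$$
By the Poincar\'e-Hopf theorem on $S\cap\{f\les-\eta\}$, with $\eta>0$ small, the last index is the Euler characteristic of this set. It equals the right-hand side of (2.2.1).\qed

\hd{Proposition 2.3} (see \cite{Du} for general $z$){\bf.} {\it In any admissible coordinates,}
$$-2\,\ct(F_-)=P(f)+\delta(f),\qquad(-1)^{n-1}\,2\,\ct(F_+)=P(f)-\delta(f).$$

\pf We first show that, for small $\la>0$, none of the fields
$$V_s:=\nabla f+\la\,(sx',z)\qquad(0\les s\les1)$$
vanishes on $S$. Otherwise there are sequences $\la_k\to0^+$, $s_k\to s$ and $p_k=(x'_k,z_k)\to q$ on $S$ with
$$\nabla f(p_k)=-\la_k(s_kx'_k,z_k).$$
Then $q=q_c$ for some $c\subset\Si$. Let $w(z):=(\gamma'(z),1)$, a tangent vector to $c$. By (2.1.2), at $p_k$ we have
$$|\dd_yG|\les\la_k\ep,\qquad\dd_zG=-\la_k\bigl\langle(s_kx_k',z_k),w(z_k)\bigr\rangle.$$
Dividing by $\la_k$ and using (2.1.3), we get in the limit
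$$s\,\bigl\langle q,w(z(q))\bigr\rangle+(1-s)\,z(q)=0.$$
But $|x|$ increases along $c$ with $|z|$, with nonzero derivative. So $\langle q,w(z(q))\rangle$ and $z(q)$ are nonzero and have the same sign. This is a contradiction.

By Lemma 2.2, the field $V_0=(f_1,\dots,f_{n-1},g)$ with $g:=f_n+\la z$ therefore has degree $-\ct(F_-)$. The points sent by $V_0/|V_0|$ to one of the poles $(0,\dots,0,\pm1)$ are the $q_c$. We compute the local degree at $q_c$.

The sphere $S$ and the hyperplane $\{z=z(q_c)\}$ are both transversal to $c$, which is the zero set of $(f_1,\dots,f_{n-1})$ near $q_c$. Hence this map has the same local degree on both, if they are cooriented by the same direction of $c$. The boundary orientation of $S$ corresponds in this way to $(-1)^{n-1}\sgn z(q_c)$ times the orientation given by $x'$. Similarly, the orientation of the target sphere at the image pole is $(-1)^{n-1}\sgn g(q_c)$ times that given by the first $n-1$ coordinates. The local degree of $V_0/|V_0|$ at $q_c$ is thus $\sgn\bigl((zg)(q_c)\bigr)\,\delta_c$. Summing over both poles, we find
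$$2\deg V_0=\sum_c\sgn\bigl((zg)(q_c)\bigr)\,\delta_c.$$
For small $\la$, the sign in this sum is that of $zf_n$ if $c\not\subset\Si$, and is $+1$ if $c\subset\Si$. This proves the first equality.

The second is the first applied to $-f$, since $P(-f)=(-1)^nP(f)$ and $\delta(-f)=(-1)^{n-1}\delta(f)$.\qed

\hd{2.4. Proof of Theorem 3.} Substituting (2.1.1) into Proposition 2.3 gives (3). Adding the two equalities of that proposition gives
$$e(f)=P(f),\leqno(2.4.1)$$
and (2) follows.\qed

\hd{2.5. Proof of Corollary 1.} Let $q\in c\subset\Si$. By (2.1.2) and (2.1.3), the function $|f_n|$ is bounded by a constant multiple of $\sum_{i<n}|f_i|$ on a complex neighborhood of $q$. The theorem of Brian\c con and Skoda \cite{BrSk}, applied on the $(n-1)$-dimensional slice through $q$, then gives $f_n^{\,n-1}=0$ in $A_q$. So $\sig_c(zf_n^{\,m})=0$.

If $c\not\subset\Si$, then $\sig_c(zf_n^{\,m})=\sgn(zf_n|_c)\,\delta_c$ by (1.4.3), because $m$ is odd. Proposition 1.5 therefore gives $2\sigma(f_1,\dots,f_{n-1},f_n^{\,m})=P(f)$, and we conclude by (2.4.1).\qed

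\sect{3. Simple and non-simple transversal types}%
We now determine when the correction term is forced to vanish, proving Theorems 1 and 2.

\hd{3.1. Proof of Theorem 1.} Let $q\in c\subset\Si$, let $G$ be as in (2.1.2), and put $h:=G(\cdot,z(q))$ and $\mu:=\mu(h)$. We work over $\C$. Let
$$H(y,u)=h(y)+\sum_{j=1}^{\mu}u_j\phi_j(y)$$
be a miniversal deformation for right equivalence, where the $\phi_j$ give a basis of the Milnor algebra. By versality,
$$G(y,z)=H\bigl(\Phi(y,z),u(z)\bigr)\quad\text{with}\quad\Phi(y,z(q))=y,\quad u(z(q))=0.$$
For $z$ near $z(q)$, the function $H(\cdot,u(z))$ has a critical point with Milnor number $\mu$ and critical value 0. So all its critical values vanish. Since $h$ is simple, the map sending $u$ to the unordered $\mu$-tuple of critical values is finite \cite{Lo}. This forces $u(z)=0$.

Hence $G(y,z)=h(\Phi(y,z))$. As $\dd_y\Phi$ is invertible, $\dd_zG$ belongs to the ideal generated by the $\dd_{y_i}G$. By (2.1.2) we get $f_n=0$ in $A_q$, and so $\kappa_c=0$. Theorem 1 now follows from (2).\qed

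\medskip
For a non-simple singularity, we construct a deformation whose Kodaira-Spencer class gives a form of rank one. Recall that the socle of a Milnor algebra is the line spanned by the Hessian. It is contained in every nonzero ideal, and the residue is nonzero on it, see \cite{EiLe}, \cite{ScSt}.

\hd{Lemma 3.2.} {\it Let $h$ be as in Theorem $2$. There is a real analytic family $h_s$ with $h_0=h$ and $h_s(0)=0$, having constant Milnor number at $0$ for small complex $s$, such that $\dd h_s/\dd s$ spans the socle of the Milnor algebra of $h_s$ for every small real $s$.}

\pf Put $\mu:=\mu(h)$ and $\tau:=\tau(h)$. An ideal of colength $\mu$ contains the $\mu$-th power of the maximal ideal. So the Milnor algebras of a $\mu$-constant family are the cokernels of a family of linear maps of constant rank between jet spaces, and they form an analytic vector bundle.

Assume first that $h\notin(\dd h)$. Let $W$ be the space of real polynomials in $x'$ of degree at most $\mu$. For $v\in W$ near 1, the germ $vh$ has Milnor number $\mu$ and Tjurina number $\tau$, since both are contact invariants. Consider the linear map from $W$ to the Milnor algebra of $vh$ given by $w\mapsto wh$. Its image is the ideal generated by $vh$, which has constant dimension $\mu-\tau>0$ and so contains the socle. Hence there is an analytic map $v\mapsto w(v)\in W$, defined near 1, such that
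$$w(v)\,h\equiv\operatorname{Hess}(vh)\mod(\dd(vh)).$$
Let $v(s)$ be the solution of $dv/ds=w(v)$ with $v(0)=1$. Then $h_s:=v(s)h$ has the required properties.

Assume next that $h\in(\dd h)$. By the real splitting lemma, we may remove a nondegenerate quadratic summand and suppose that $h$ has order at least 3. Choose a real vector field $\xi$ with $\xi h=h$. By \cite{Sa1}, there are complex coordinates $y_i$ in which $h$ is weighted homogeneous of degree 1, with weights $0<w_i<1/2$. The socle has weighted degree
$$D:=\sum_i(1-2w_i).$$
The inequality $D<1$ characterizes the simple singularities \cite{Sa2}. So $D\ges1$ here.

Let $\af$ be the ideal of complex germs of weighted order at least $D$. Its image in the Milnor algebra is the socle. We claim that $\af$ is stable under complex conjugation. Let $E:=\sum_iw_iy_i\dd_{y_i}$. The field $\xi-E$ annihilates $h$, and the partial derivatives of $h$ form a regular sequence. So $\xi-E$ is a combination, with holomorphic coefficients, of the fields $h_{y_i}\dd_{y_j}-h_{y_j}\dd_{y_i}$. These raise the weighted order by $1-w_i-w_j>0$. Thus $\xi$ preserves the filtration by weighted order, and acts by the scalar $a$ on its graded piece of weight $a$. In a sufficiently high jet space, the image of $\af$ is therefore the sum of the generalized eigenspaces of $\xi$ for the eigenvalues $a\ges D$. Since $\xi$ is real, the claim follows.

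We can consequently choose a real $\phi\in\af$ spanning the socle. Set $h_s:=h+s\phi$. As $D\ges1$, this germ is semi-weighted-homogeneous with the same weights for small complex $s$. Its Milnor number is $\mu$, and its Jacobian ideal contains all germs of weighted order greater than $D$, see \cite[Section 12]{AGV}. So the class of $\phi$ in the Milnor algebra of $h_s$ is annihilated by the maximal ideal. It is nonzero for small $s$ by continuity.\qed

\hd{3.3. Proof of Theorem 2.} Take $h_s$ as in Lemma 3.2, and let $r(s)\ne0$ be the residue of $\dd h_s/\dd s$ in the Milnor algebra of $h_s$. Replacing $s$ by $-s$ if necessary, we may assume $r(s)>0$. Define
$$f(x',z):=h_{z^2}(x').$$
The coordinates are admissible. Since the Milnor number is constant and $h_s(0)=0$, both $C_{\rm red}$ and $\Si$ are the $z$-axis. There are no polar half-branches, so $e(f)=0$ by (2.4.1).

At $q=(0,t)$ with $t\ne0$, the element $zf_n=2t^2\,(\dd h_s/\dd s)|_{s=t^2}$ lies in the socle of $A_q$. Hence
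$$\Res_q(zf_n\,ab)=2t^2\,r(t^2)\,a(q)\,b(q).$$
This form has signature 1 on each of the two half-branches. So $\kappa(f)=2$, and (2) gives $\sigma(f)=1$.\qed

\hd{Example 3.4.} Let $f=x^4+y^4+z^2x^2y^2$. The module $M_f$ is spanned by the class of $x^2y^2$, and $\sigma(f)=1$. The fiber $F_-$ is empty and $F_+$ is a cylinder, so that $e(f)=0$. Here $\kappa(f)=\delta(f)=2$, in agreement with (3).

\hd{Remark 3.5.} The end of 3.1 shows that $\kappa_c=0$ whenever $f$ is locally analytically trivial along $c$, whatever the transversal type. Only a variation of the analytic type along a real branch can make (1) fail.

\sect{4. Homogeneous polynomials}%
In this last section we use the Euler relation to prove Corollary 2 and Theorem 4.

\hd{4.1. Proof of Corollary 2.} Let $\xi$ be the Euler field, normalized by $\xi f=f$. Its flow preserves $\Si$, and its trajectories tend to the origin in negative time. So $\xi$ is nonzero and tangent to each half-branch $c$ of $\Si$, and points away from the origin. Hence $\xi(z)/z$ is positive at $q\in c$, and is the square of a unit in $A_q$. Since $f_1,\dots,f_{n-1}$ vanish in $A_q$, we have there
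$$h_q=\xi(z)\,f_n=\bigl(\xi(z)/z\bigr)\,zf_n.$$
Thus $\kappa_c=\rho(h_q)$. If $h_q$ is weighted homogeneous, it vanishes in $A_q$, and the last assertion follows from (2).\qed

\hd{4.2. Proof of Theorem 4.} Let $a,b\in M_f$ be homogeneous. Write $z^ka=f_nv$ in $A$, with $v$ homogeneous of degree $k+\deg a-d+1$. By Proposition 1.3 and (1.2.1), the number $B_f(a,b)$ vanishes unless $\deg(bv)=(n-1)(d-2)+k-1$, that is, unless
$$\deg a+\deg b=n(d-2).$$
So the orthogonal complement of $M_f^{\rm mid}$ is hyperbolic, and $\sigma(f)$ is the signature of $B_f$ on $M_f^{\rm mid}$.

Each real singular point $p$ of $Z$ gives two half-branches of $\Si$. Up to a real change of coordinates, the transversal singularity at height $z=t$ is $t^dh_p$. For a germ $h$ in $n-1$ variables and $\nu\in\R^*$, replacing $h$ by $\nu h$ multiplies the form $\Res(hab)$ by $\nu^{2-n}$. As $nd$ is even, we get $\rho(t^dh_p)=\rho(h_p)$. By Corollary 2,
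$$\kappa(f)=2\sum_p\rho(h_p).$$

Next we check that $e(f)=2e(Z)$, using (2.2.1) for $\pm f$ and the double covering $S\to\PP^{n-1}(\R)$. If $n$ is odd, then $d$ is even and $\chi(F_{\pm})=2\chi(V_{\pm})$, which gives the equality. If $n$ is even, then $U:=\PP^{n-1}(\R)\setminus Z(\R)$ is a manifold of odd dimension, and $\chi(\PP^{n-1}(\R))=0$. So $\chi(U)=-\chi_c(U)=\chi(Z(\R))$, and
$$e(f)=2-\chi(F_+)-\chi(F_-)=2-2\chi(U)=2e(Z).$$

Dividing (2) by 2 now gives (4). The signature of a form is bounded in absolute value by its rank, and has the same parity. This proves the remaining assertions.\qed

\hd{Examples 4.3.} (i) For an arrangement of an even number of real lines in $\PP^2$, the regions are colored by the sign of $f$. They are contractible, and the singularities are homogeneous. So the difference between the numbers of regions of the two colors is the signature of $B_f$ on $M_f^{\rm mid}$. For $f=xyz(x+y+z)$ there are four positive triangles and three negative quadrilaterals, and $\dim M_f^{\rm mid}=1$ by \cite[Examples 5.7\,(iii)]{DiSa}. Equality holds in (5).

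\smallskip
(ii) A reduced plane curve is free exactly when $M_f=0$. Hence a real free curve of even degree whose real singular points are weighted homogeneous satisfies $\chi(V_+)=\chi(V_-)$.

\smallskip
(iii) The term $\rho(h_p)$ in (4) is nonzero whenever $\mu(h_p)-\tau(h_p)$ is odd. This happens for $h_p=x^2y^2+x^5+y^5$, where $\mu=11$ and $\tau=10$.

\end{document}
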